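\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A short proof of concentration\\ for SPDEs with fractional noise}
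\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the concentration estimate of Berglund and Blessing
for slowly time-dependent SPDEs on the circle, driven by a cylindrical
fractional Brownian motion of Hurst index $H>\frac14$. We freeze the linear
part of the drift on unit time intervals, and apply Borell's inequality to the
whole stochastic convolution rather than estimating its Fourier modes one by
one. This yields the optimal constant in the exponent, for tubes whose radius
need not shrink with the adiabatic parameter. We also correct the prefactor of
the original estimate, which has to grow with the length of the time interval.
The same argument covers one-dimensional SDEs for all $H\in(0,1)$.
\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification.\/}
60G15, 60G17, 60G22, 60H15.}

\noindent{\small{\it Keywords and phrases.\/}
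Fractional Brownian motion, SPDEs, slow manifolds, exit times, Borell's
inequality.}

\section{Introduction}

Fractional Brownian motion (fBm) is the basic Gaussian model for noise with
memory~\cite{MVN}. Unless its Hurst index $H$ equals $\frac12$, it is not a
martingale, so the maximal inequalities that usually control sample paths over
long times are not available. This note describes a short way around that
difficulty for equations with additive noise and a slowly varying drift.

We study, for times $t\in[0,T/\eps]$, the SDE
\begin{equation}\label{eq:SDE}
 \mathrm{d}x_t=f(\eps t,x_t)\dd t+\sigma\dd W_t
\end{equation}
and the SPDE on the circle $\T=\R/\Z$
\begin{equation}\label{eq:SPDE}
 \mathrm{d}\phi(t,x)=\bigl[\Delta\phi(t,x)+f(\eps t,\phi(t,x))\bigr]\dd t
 +\sigma\dd W(t,x)\;,
\end{equation}
where $W$ is an fBm in the first case and a cylindrical fBm in the second. If
$f$ has a stable equilibrium branch, the equation without noise has a slow
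solution that follows this branch~\cite{Tihonov,Fenichel}. The problem is to
bound the probability of leaving a tube of radius $h$ around the slow solution.
For $H=\frac12$, this was done by Berglund and Gentz~\cite{BG} for SDEs, and by
Berglund and Nader~\cite{BN1,BN2} for SPDEs in one and two dimensions.
Eichinger, Kuehn and Neam\c tu~\cite{EKN} treated SDEs with $H>\frac12$.

Berglund and Blessing~\cite{BB} then covered~\eqref{eq:SDE} for all $H\in(0,1)$
and~\eqref{eq:SPDE} for $H>\frac14$. Their main result, \cite[Theorem~4.7]{BB},
concerns a tube defined by a weighted Sobolev norm of index
$s\in(0,2H-\frac12)$. For any $\nu>0$, small $\eps$ and $h\leq h_0\eps^\nu$, it
bounds the exit probability by
\begin{equation}\label{eq:BB}
 C_0\Bigl(\frac h\sigma\Bigr)^{1/H}\bigl[1+\cO(\e^{-c_1h^2/\sigma^2})\bigr]
 \exp\biggl\{-\frac{(1-r_2\eps)\,Q(s)}{\Gamma(2H+1)}\,\frac{h^2}{2\sigma^2}
 \Bigl[1-\cO\Bigl(\frac h{\eps^\nu}\Bigr)\Bigr]\biggr\}\;,
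\end{equation}
where $Q(s)\in(0,1)$ and $C_0,c_1,r_2>0$ do not depend on $\eps,\sigma,h$. Their
proof computes the variance of a non-autonomous Ornstein--Uhlenbeck process and
evaluates it by Laplace's method. It then applies an inequality of
Piterbarg~\cite{P} to each Fourier mode on its own time scale, distributes $h^2$
among the modes, and handles the nonlinearity by Schauder and product estimates.
We know of no other proof.

Our main result, Theorem~\ref{thm:SPDE}, bounds the same probability, for the
same $H$ and $s$ and for all $h\leq h_0$, by
\begin{equation}\label{eq:ours}
 C\Bigl\lceil\frac T\eps\Bigr\rceil\exp\Bigl\{-\frac{h^2}{2v\sigma^2}\Bigr\}
 \qquad\text{for any }v>v_H\;.
\end{equation}
The constant $v_H$ is optimal and strictly smaller than $\Gamma(2H+1)$. Thus
$Q(s)$, the error terms and the restriction involving $\eps^\nu$ all disappear.
Theorem~\ref{thm:SDE} is the corresponding result for~\eqref{eq:SDE}.

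The factor $T/\eps$ appears in the Brownian case~\cite[Remark~2.5]{BN1}, but not
in~\eqref{eq:BB}. In fact~\eqref{eq:BB} is not correct as printed: it fails for
a linear equation when $h^2=c\sigma^2\log(1/\eps)$ and $c$ is small. Our bound
implies~\eqref{eq:BB} exactly as printed when $h^2\geq K\sigma^2\log(1/\eps)$
for a large constant $K$. It implies it for all $h\geq\sigma$ once $C_0$ is
replaced by a constant times $1/\eps$.

The proof rests on three observations.
\begin{itemize}
\item The time dependence of the drift is a small perturbation, just like the
nonlinearity, and one estimate removes both. Only autonomous linear equations
remain.
\item An autonomous Ornstein--Uhlenbeck process is an average of increments of
the noise. This gives its variance and its regularity at once, for every $H$.
\item Borell's inequality applies to any norm. We use the maximum of the Sobolev
norm and a small multiple of the supremum norm. The second term costs nothing in
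the exponent, and it controls the nonlinearity pointwise, which the Sobolev norm
does not do for $s\leq\frac12$.
\end{itemize}
The ingredients themselves are classical. Cutting time into intervals, and
separating a Gaussian part from a remainder up to an exit time, is the scheme
of~\cite{BG,BN1,BB}. The pathwise formula for the fractional Ornstein--Uhlenbeck
process can be found in~\cite{CKM}, and its variance in~\cite{KMR,Cab}.
Cabanillas~\cite{Cab} applied Borell's inequality to hitting times of this scalar
process. The regularity of the linear SPDE was studied in~\cite{TTV,NV}.

Section~\ref{sec:fBm} recalls the two general facts on Gaussian processes that
we use. Section~\ref{sec:SDE} treats SDEs and introduces the freezing estimate.
Section~\ref{sec:SPDE} treats SPDEs and ends with the comparison
with~\eqref{eq:BB}. The proof of the main theorem needs only Lemma~\ref{lem:OU},
the elementary inequalities \eqref{eq:freeze}--\eqref{eq:q} and
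Proposition~\ref{prop:SPDE}.

\section{Fractional Brownian motion}\label{sec:fBm}

\begin{definition}
An fBm of Hurst index $H\in(0,1)$ is a continuous centred Gaussian process
$(W_t)_{t\geq0}$ with $W_0=0$ and $\E[(W_t-W_u)^2]=|t-u|^{2H}$.
\end{definition}

For $\lambda>0$, the process $(\lambda^HW_{t/\lambda})_t$ is again an fBm. We
set $W_t=0$ for $t<0$, so that
\begin{equation}\label{eq:incr}
 \|W_t-W_u\|_{L^2(\Omega)}\leq|t-u|^H\qquad\text{for all }t,u\in\R\;.
\end{equation}
We need Kolmogorov's continuity criterion in its Gaussian form
(see \cite[Theorem~I.2.1]{RY}, or the entropy bound in~\cite[Section~1.3]{AT}),
and the inequality of Borell and Tsirelson--Ibragimov--Sudakov
\cite[Theorem~2.1.1]{AT}.

\begin{theorem}[Kolmogorov]\label{thm:K}
Let $Y$ be a centred Gaussian field on a unit cube of $\R^d$. Suppose that
$\|Y(z)\|_{L^2(\Omega)}\leq A$ and
$\|Y(z)-Y(z')\|_{L^2(\Omega)}\leq A|z-z'|^\gamma$ for all $z,z'$, where
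$\gamma\in(0,1]$. Then $Y$ has a continuous version, and
$\E\sup_z|Y(z)|\leq c(d,\gamma)A$.
\end{theorem}

\begin{theorem}[Borell]\label{thm:B}
Let $(G_i)$ be a countable centred Gaussian family with $\E\sup_i|G_i|\leq m$
and $\sup_i\Var G_i\leq v_0$. Then
$\fP\{\sup_iG_i>m+r\}\leq\e^{-r^2/(2v_0)}$ for all $r\geq0$.
\end{theorem}

For $v>v_0$, the Cauchy--Schwarz inequality gives
$(m+r)^2/v\leq m^2/(v-v_0)+r^2/v_0$. Hence
\begin{equation}\label{eq:tail}
 \fP\Bigl\{\sup_iG_i>R\Bigr\}\leq\e^{m^2/(2(v-v_0))}\,\e^{-R^2/(2v)}
 \qquad\text{for all }R\geq0\;,
\end{equation}
the right-hand side being at least $1$ when $R\leq m$.

\section{The one-dimensional SDE case}\label{sec:SDE}

Throughout, $J=[a_0,a_1]$ is a compact subinterval of $(0,\infty)$. Its elements
are relaxation rates, so our letter $a$ has the opposite sign to that
of~\cite{BB}.

\subsection{Linear case}

For $\lambda>0$, let $X^\lambda$ solve
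$\mathrm{d}X^\lambda_t=-\lambda X^\lambda_t\dd t+\mathrm{d}W_t$ with
$X^\lambda_0=0$, and define
\[
 v_H=\sup_{t\geq0}\Var X^1_t\;.
\]

\begin{lemma}\label{lem:OU}
For every $H\in(0,1)$ we have $v_H<\Gamma(2H+1)$. For all $\lambda>0$ and
$t,t'\geq0$,
\[
 \Var X^\lambda_t\leq v_H\lambda^{-2H}\;,\qquad
 \|X^\lambda_t-X^\lambda_{t'}\|_{L^2(\Omega)}\leq2|t-t'|^H\;.
\]
\end{lemma}

\begin{proof}
Variation of constants gives
\begin{equation}\label{eq:average}
 X^\lambda_t=W_t-\lambda\int_0^t\e^{-\lambda r}W_{t-r}\dd r
 =\int_0^\infty\e^{-r}\bigl(W_t-W_{t-r/\lambda}\bigr)\dd r\;.
\end{equation}
The bound on increments follows from~\eqref{eq:incr} and Minkowski's inequality.
The bound on the variance holds because, by scaling, $X^\lambda_t$ has the law
of $\lambda^{-H}X^1_{\lambda t}$. Finally, inserting the covariance of $W$
in~\eqref{eq:average} yields
\begin{equation}\label{eq:var}
 \Var X^1_t=\int_0^\infty\e^{-r}(r\wedge t)^{2H}\dd r
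 -\frac12\int_0^\infty\!\!\int_0^\infty\e^{-r-r'}
 |r\wedge t-r'\wedge t|^{2H}\dd r\dd r'\;.
\end{equation}
The right-hand side is continuous on the compact interval $[0,\infty]$ and
vanishes at $0$. For $t\in(0,\infty]$, the first integral is at most
$\Gamma(2H+1)$ and the second is positive. So the maximum is less than
$\Gamma(2H+1)$.
\end{proof}

\begin{remark}
At $t=\infty$, \eqref{eq:var} equals $\frac12\Gamma(2H+1)$. If $H\geq\frac12$,
the covariance of $W$ is nondecreasing in each argument, so~\eqref{eq:var} is
nondecreasing in $t$ and $v_H=\frac12\Gamma(2H+1)$.
\end{remark}

\begin{proposition}[Linear SDE]\label{prop:SDE}
For every $v>v_H$ there is a constant $C$ such that, for all $a\in J$ and
$n,R\geq0$,
\[
 \fP\Bigl\{\sup_{n\leq t\leq n+1}a^H|X^a_t|>R\Bigr\}\leq C\e^{-R^2/(2v)}\;.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:OU} and Theorem~\ref{thm:K}, the expected supremum is bounded
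uniformly in $a$ and $n$. Apply~\eqref{eq:tail} to the variables $\pm a^HX^a_t$
with $t$ rational, whose variances are at most $v_H$.
\end{proof}

\subsection{Nonlinear case}\label{ssec:SDEnl}

Here and in Section~\ref{sec:SPDE}, we assume that
\begin{itemize}
\item $f$ and $\partial_xf$ are continuous on $[0,T]\times\R$;
\item there is a continuous $x^\star:[0,T]\to\R$ such that $f(t,x^\star(t))=0$
and $a^\star(t):=-\partial_xf(t,x^\star(t))\in J$ for all $t\in[0,T]$.
\end{itemize}
These conditions hold in the settings of~\cite{BB}. Let $\bar x$ be a slow
solution, that is, a solution of~\eqref{eq:SDE} with $\sigma=0$ such that
$\bar x(t)-x^\star(\eps t)\to0$ uniformly on $[0,T/\eps]$ as $\eps\to0$.
In~\cite{BB} it is the solution provided by~\cite{Tihonov,Fenichel}. With
$\bar a(t)=-\partial_xf(\eps t,\bar x(t))$, we then have
\[
 \eta:=\sup_{0\leq t\leq T/\eps}
 \bigl(|\bar x(t)-x^\star(\eps t)|+|\bar a(t)-a^\star(\eps t)|\bigr)
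 \longrightarrow0\qquad\text{as }\eps\to0\;.
\]

We now freeze the linear part of the drift. For each of the
$\lceil T/\eps\rceil$ integers $n\in[0,T/\eps)$, put
\[
 I_n=[n,n+1]\cap[0,T/\eps]\;,\qquad a_n=a^\star(\eps n)\;,\qquad
 F_n(u,p,y)=f(\eps u,p+y)-f(\eps u,p)+a_ny\;.
\]
Let $\omega$ be the modulus of continuity of
$(t,z)\mapsto\partial_xf(t,x^\star(t)+z)$ on $[0,T]\times[-1,1]$, for the
distance $|t-t'|+|z-z'|$. It is bounded and nondecreasing, and $\omega(0+)=0$.
Let $t\in I_n$ and $0\leq r\leq t$. If $|p-x^\star(\eps(t-r))|\leq\eta$ and
$|y|\leq\ell\leq1-\eta$, the mean value theorem gives
\begin{equation}\label{eq:freeze}
 |F_n(t-r,p,y)|\leq\ell\,\omega\bigl(\eps(r+1)+\eta+\ell\bigr)\;,
\end{equation}
since $|t-r-n|\leq r+1$. Moreover, for $t\in I_n$,
\begin{equation}\label{eq:q}
 \frac{\bar a(t)}{a_n}\leq q:=1+\frac{\eta+\omega(\eps)}{a_0}\;,
 \qquad\text{and}\qquad q\to1\text{ as }\eps\to0\;.
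\end{equation}

Let $\tau_{\cB(h)}$ be the first time in $[0,T/\eps]$ at which the solution
leaves the tube
\[
 \cB(h)=\bigl\{(t,x)\colon\bar a(t)^H|x-\bar x(t)|\leq h\bigr\}\;,
\]
with $\tau_{\cB(h)}=\infty$ if it never does. We make no growth assumption on
$f$, and count blow-up as an exit. The paper~\cite{BB} uses the slow time
$\eps t$, which by scaling is equivalent in law. Its event
$\{\tau_{\cB(h)}\leq T\}$ is our event $\{\tau_{\cB(h)}\leq T/\eps\}$.

\begin{theorem}[Nonlinear SDE]\label{thm:SDE}
Let $H\in(0,1)$ and $v>v_H$. There are $C,\eps_0,h_0>0$ such that, for
$0<\eps\leq\eps_0$, $0<h\leq h_0$ and $\sigma>0$, the solution
of~\eqref{eq:SDE} with $x_0=\bar x(0)$ satisfies
\[
 \fP\bigl\{\tau_{\cB(h)}\leq T/\eps\bigr\}
 \leq C\Bigl\lceil\frac T\eps\Bigr\rceil\exp\Bigl\{-\frac{h^2}{2v\sigma^2}\Bigr\}\;.
\]
\end{theorem}

\begin{proof}
Choose $0<\theta<\theta'<1$ with $\theta^2v>v_H$. By
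Proposition~\ref{prop:SDE} with $\theta^2v$ in place of $v$, outside an event of
the stated probability we have $\sigma a_n^H|X^{a_n}_t|\leq\theta h$ for all $n$
and $t\in I_n$. The difference $y=x-\bar x$ satisfies
\[
 y_t=\sigma X^{a_n}_t+\int_0^t\e^{-a_nr}F_n\bigl(t-r,\bar x(t-r),y_{t-r}\bigr)\dd r\;.
\]
Put $\ell=a_0^{-H}h$. If $t\in I_n$ and $|y|\leq\ell$ on $[0,t]$,
then~\eqref{eq:freeze} gives
\[
 a_n^H|y_t|\leq\theta h+a_1^H\ell\int_0^\infty\e^{-a_0r}
 \omega\bigl(\eps(r+1)+\eta+\ell\bigr)\dd r\leq\theta'h
\]
for small $\eps_0$ and $h_0$, by dominated convergence. In particular
$|y_t|\leq\theta'\ell$. By continuity $|y|$ never reaches $\ell$, so the bound
holds on all of $[0,T/\eps]$. By~\eqref{eq:q},
$\bar a(t)^H|y_t|\leq q^H\theta'h<h$ for small $\eps_0$.
\end{proof}

\section{The SPDE case}\label{sec:SPDE}

Fix $H\in(\frac14,1)$ and $s\in(0,2H-\frac12)$. Let $(e_k)_{k\in\Z}$ be the real
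trigonometric orthonormal basis of $L^2(\T)$, so that $|e_k|\leq\sqrt2$ and
$-\Delta e_k=\mu_ke_k$ with $\mu_k=(2\pi k)^2$. We write $u_k$ for the
coefficients of a function $u$ in this basis, and $\jb k=\sqrt{1+k^2}$. The
noise is $W(t,x)=\sum_kW^k_te_k(x)$, where the $W^k$ are independent fBms. In
this section, constants implied by $\lesssim$ depend only on $H$, $s$ and $J$.

\subsection{Linear case}

For $a>0$, the weighted Sobolev norm of~\cite{BB} is
\[
 |u|_a^2=\sum_{k\in\Z}w_k^2u_k^2\;,\qquad w_k=(\mu_k+a)^H\jb k^{s-2H}\;.
\]
For $a\in J$ we have $w_k\lesssim\jb k^s$. We will work with the stronger norm
\[
 N_a(u)=\max\bigl\{|u|_a,\ \rho\|u\|_\infty\bigr\}\;,\qquad\text{where}\quad
 \rho^{-2}=2\sum_{k\in\Z}(\mu_k+a_0)^{-2H}\;.
\]
The series converges because $H>\frac14$. The solution of
$\mathrm{d}Z=(\Delta-a)Z\dd t+\mathrm{d}W$ with $Z(0)=0$ is
\[
 Z^a(t,x)=\sum_{k\in\Z}X_k(t)e_k(x)\;,
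\]
where $X_k$ is the process $X^{\mu_k+a}$ driven by $W^k$.

\begin{proposition}[Linear SPDE]\label{prop:SPDE}
Each $Z^a$, $a\in J$, has a version which is continuous in $(t,x)$. For every
$v>v_H$ there is a constant $C=C(H,s,J,v)$ such that, for all $a\in J$ and
$n,R\geq0$,
\[
 \fP\Bigl\{\sup_{n\leq t\leq n+1}N_a(Z^a(t))>R\Bigr\}\leq C\e^{-R^2/(2v)}\;.
\]
\end{proposition}

\begin{proof}
We bound the mean and the variance that enter~\eqref{eq:tail}.

\emph{The mean.} Fix $\gamma\in(0,\frac12]$ with $s+\gamma<2H-\frac12$, and put
$\delta=|t-t'|^{1/2}+|x-x'|$. Lemma~\ref{lem:OU} gives
$\|X_k(t)\|_{L^2(\Omega)}\lesssim\jb k^{-2H}$ and
$\|X_k(t)-X_k(t')\|_{L^2(\Omega)}\leq2\delta^{2H}$. Since
$|e_k'|\lesssim\jb k$ and $\gamma<2H$,
\[
 \|X_k(t)e_k(x)-X_k(t')e_k(x')\|_{L^2(\Omega)}
 \lesssim\jb k^{-2H}\min\bigl\{1,\ (\jb k\delta)^{2H}+\jb k\delta\bigr\}
 \lesssim\jb k^{\gamma-2H}\delta^\gamma\;.
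\]
The modes are independent and $\sum_k\jb k^{2(s+\gamma-2H)}<\infty$. Hence both
$Z^a$ and $Y=\sum_k\jb k^sX_ke_k$ satisfy the hypotheses of Theorem~\ref{thm:K}
on $[n,n+1]\times[0,1]$, with exponent $\gamma/2$ and $A\lesssim1$. The
continuous versions have Fourier coefficients $X_k(t)$ and $\jb k^sX_k(t)$,
almost surely for each $t$, and then for all $t$ by continuity. Parseval's
identity gives $|Z^a(t)|_a\lesssim\|Y(t)\|_{L^2(\T)}\leq\|Y(t)\|_\infty$.
Therefore
\[
 \E\sup_{n\leq t\leq n+1}N_a(Z^a(t))\lesssim1\;.
\]

\emph{The variance.} The quantity $\sup_tN_a(Z^a(t))$ is the supremum of the
centred Gaussian variables
\[
 \sum_kc_kw_kX_k(t)\qquad\text{and}\qquad\pm\rho Z^a(t,x)\;,
\]
where $t\in[n,n+1]$ and $x$ are rational, and $(c_k)$ is a finitely supported
rational sequence with $\sum_kc_k^2\leq1$. By Lemma~\ref{lem:OU} and
independence, their variances are at most
\[
 v_H\sum_kc_k^2\jb k^{2s-4H}\leq v_H\qquad\text{and}\qquad
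 2\rho^2v_H\sum_k(\mu_k+a)^{-2H}\leq v_H\;,
\]
respectively. The claim follows from~\eqref{eq:tail} with $v_0=v_H$.
\end{proof}

\subsection{Nonlinear case}

Let $f$ be as in Section~\ref{ssec:SDEnl}. A mild solution of~\eqref{eq:SPDE} is
a continuous function of $(t,x)$ whose coefficients satisfy
\[
 \phi_k(t)=\phi_k(0)+\int_0^t\bigl[-\mu_k\phi_k(u)+f(\eps u,\phi(u))_k\bigr]\dd u
 +\sigma W^k_t\;.
\]
Since $Z^a$ is continuous and $f$ is locally Lipschitz in $\phi$, the usual
contraction argument for $\phi-\sigma Z^a$ in $\cC(\T)$ gives a unique solution,
which continues as long as its supremum norm stays bounded. As before, we count
blow-up as an exit.

Let $\bar\phi$ be a solution with $\sigma=0$, and $\bar a$ a real function on
$[0,T/\eps]$, such that
\[
 \eta:=\sup_{0\leq t\leq T/\eps}
 \bigl(\|\bar\phi(t)-x^\star(\eps t)\|_\infty+|\bar a(t)-a^\star(\eps t)|\bigr)
 \longrightarrow0\qquad\text{as }\eps\to0\;.
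\]
This includes the slow solution of~\cite[Proposition~2.3]{BN1} used
in~\cite{BB}, with $\bar a$ taken from the linearisation along either this
solution or the equilibrium branch. Inequalities \eqref{eq:freeze}
and~\eqref{eq:q} hold with this $\eta$. Let $\tau_{\cB(h)}$ be the first-exit
time from
\[
 \cB(h)=\bigl\{(t,\phi)\colon|\phi-\bar\phi(t)|_{\bar a(t)}\leq h\bigr\}\;,
\]
which is the tube of~\cite[Theorem~4.7]{BB}.

\begin{theorem}[Nonlinear SPDE]\label{thm:SPDE}
Let $H\in(\frac14,1)$, $s\in(0,2H-\frac12)$ and $v>v_H$; for instance, one may
take $v=\Gamma(2H+1)$. There are $\eps_0,h_0>0$ and $C=C(H,s,J,v)$ such that,
for $0<\eps\leq\eps_0$, $0<h\leq h_0$ and $\sigma>0$, the solution
of~\eqref{eq:SPDE} with $\phi(0)=\bar\phi(0)$ satisfies
\[
 \fP\bigl\{\tau_{\cB(h)}\leq T/\eps\bigr\}
 \leq C\Bigl\lceil\frac T\eps\Bigr\rceil\exp\Bigl\{-\frac{h^2}{2v\sigma^2}\Bigr\}\;.
\]
\end{theorem}

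\begin{proof}
Choose $0<\theta<\theta'<1$ with $\theta^2v>v_H$. Apply
Proposition~\ref{prop:SPDE} with $\theta^2v$ in place of $v$ and
$R=\theta h/\sigma$, and sum over $n$. Outside an event of the stated
probability, we obtain
\begin{equation}\label{eq:good}
 \sigma N_{a_n}(Z^{a_n}(t))\leq\theta h\qquad\text{for all $n$ and all }t\in I_n\;.
\end{equation}
We show that~\eqref{eq:good} rules out an exit.

For each $n$, the difference $\psi=\phi-\bar\phi$ solves
$\mathrm{d}\psi=[(\Delta-a_n)\psi+G_n]\dd t+\sigma\dd W$ with $\psi(0)=0$, where
$G_n(u,x)=F_n(u,\bar\phi(u,x),\psi(u,x))$. Variation of constants in each mode
gives
\begin{equation}\label{eq:Duhamel}
 \psi(t)=\sigma Z^{a_n}(t)+\int_0^t\e^{-a_nr}\e^{r\Delta}G_n(t-r)\dd r\;.
\end{equation}
The heat semigroup is a contraction for the supremum norm, and
$\jb k^s\e^{-\mu_kr}\lesssim1+r^{-s/2}$. As
$\|g\|_{L^2(\T)}\leq\|g\|_\infty$, there is a constant $L$ such that
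\begin{equation}\label{eq:heat}
 N_a(\e^{r\Delta}g)\leq L(1+r^{-s/2})\|g\|_\infty
 \qquad\text{for }a\in J,\ r>0,\ g\in\cC(\T)\;.
\end{equation}

Put $\ell=h/\rho$, and take $\eps_0,h_0$ so small that $\eta+\ell\leq1$. Suppose
that $t\in I_n$ and $\|\psi\|_\infty\leq\ell$ on $[0,t]$. Inserting
\eqref{eq:good}, \eqref{eq:heat} and~\eqref{eq:freeze} in~\eqref{eq:Duhamel}, we
find
\[
 N_{a_n}(\psi(t))\leq\theta h+\frac{Lh}\rho\int_0^\infty(1+r^{-s/2})\,\e^{-a_0r}
 \,\omega\bigl(\eps(r+1)+\eta+\ell\bigr)\dd r\;.
\]
The integral does not depend on $n$, $t$ or $\sigma$. Since $s<2$, it tends to
$0$ as $(\eps,h)\to0$, by dominated convergence. So for small $\eps_0$ and $h_0$,
\begin{equation}\label{eq:boot}
 N_{a_n}(\psi(t))\leq\theta'h\;.
\end{equation}
In particular $\|\psi(t)\|_\infty\leq\theta'\ell$. The continuous function
$\|\psi(\cdot)\|_\infty$ starts at $0$, and therefore never reaches $\ell$. Thus
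the solution exists on $[0,T/\eps]$, and~\eqref{eq:boot} holds for all $n$ and
all $t\in I_n$. Finally, \eqref{eq:q} implies $\mu_k+\bar a(t)\leq q(\mu_k+a_n)$
for every $k$, whence
\[
 |\psi(t)|_{\bar a(t)}\leq q^H|\psi(t)|_{a_n}\leq q^H\theta'h<h
\]
for small $\eps_0$.
\end{proof}

\begin{remark}
The threshold $v_H$ is optimal. For $f(t,\phi)=-\phi$ and $\bar\phi=0$, the mode
$k=0$ is $\sigma X^1$, so the exit probability is at least
$\fP\{|X^1_t|>h/\sigma\}$ for any $t\leq T/\eps$. Letting $\sigma\to0$ excludes
every $v<v_H$.
\end{remark}

\begin{remark}
Berglund and Blessing expect their results to extend to other self-similar
Gaussian noises. By Jensen's inequality in~\eqref{eq:average},
\eqref{eq:incr} alone implies $\Var X^\lambda_t\leq\Gamma(2H+1)\lambda^{-2H}$.
Theorems~\ref{thm:SDE} and~\ref{thm:SPDE} therefore hold, for every
$v>\Gamma(2H+1)$, whenever the fBms are replaced by independent continuous
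centred Gaussian processes that start at $0$ and satisfy~\eqref{eq:incr}. No
self-similarity is needed.
\end{remark}

\subsection{The prefactor}

Since $Q(s)<1$, Theorem~\ref{thm:SPDE} with $v=\Gamma(2H+1)$
gives~\eqref{eq:BB} for all $h\geq\sigma$, with $C_0$ replaced by a constant
times $1/\eps$. The next result determines, up to a constant, the range in which
this replacement is necessary.

\begin{proposition}\label{prop:prefactor}
There are constants $K,c>0$, depending only on $H$, with the following
properties.
\begin{enumerate}
\item[(a)] In the setting of Theorem~\ref{thm:SPDE}, if $\eps$ and $h$ are small
enough and $h^2\geq K\sigma^2\log(1/\eps)$, then
\[
 \fP\bigl\{\tau_{\cB(h)}\leq T/\eps\bigr\}
 \leq\eps\exp\Bigl\{-\frac{h^2}{2\Gamma(2H+1)\sigma^2}\Bigr\}\;.
\]
\item[(b)] If $f(t,\phi)=-\phi$, $\bar\phi=0$, $\bar a=1$ and
$h^2\leq c\sigma^2\log(1/\eps)$, then
$\fP\{\tau_{\cB(h)}\leq T/\eps\}\to1$ as $\eps\to0$.
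\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $v\in(v_H,\Gamma(2H+1))$, and put
$\beta=\frac1{2v}-\frac1{2\Gamma(2H+1)}$ and $K=3/\beta$. Then
$C\lceil T/\eps\rceil\e^{-\beta h^2/\sigma^2}\leq C\lceil T/\eps\rceil\eps^3
\leq\eps$ for small $\eps$, and the claim follows from Theorem~\ref{thm:SPDE}.

(b) Let $R=\sqrt{c\log(1/\eps)}$, and write $W$ for the fBm driving the mode
$k=0$. If there is no exit, then $|X^1|\leq R$ on $[0,T/\eps]$, and so
\[
 |W_{n+1}-W_n|=\Bigl|X^1_{n+1}-X^1_n+\int_n^{n+1}X^1_u\dd u\Bigr|\leq3R
 \qquad\text{for }0\leq n<\lfloor T/\eps\rfloor\;.
\]
By~\cite{MVN}, we may write
$W_t=c_H\int_{-\infty}^t[(t-u)^{H-1/2}-(-u)_+^{H-1/2}]\dd B_u$ for a two-sided
Brownian motion $B$ and a constant $c_H>0$. Given the increments of $B$ up to
time $n$, which determine $W$ on $[0,n]$, the variable $W_{n+1}-W_n$ is Gaussian
with variance $b^2=c_H^2/(2H)$. Take $c=b^2/9$. Whatever the conditional mean,
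the conditional probability that $|W_{n+1}-W_n|>3R$ is at least
\[
 p=\fP\bigl\{\xi>\sqrt{\log(1/\eps)}\bigr\}=\eps^{1/2+o(1)}\;,
\]
where $\xi$ is standard normal. The probability of no exit is thus at most
$(1-p)^{\lfloor T/\eps\rfloor}$, which tends to $0$.
\end{proof}

Part (a) gives~\eqref{eq:BB} with its printed prefactor, whatever the value of
$C_0>0$. In part (b), the drift satisfies the hypotheses of~\cite{BB}. With
$h=\eps^{\nu+1}$ and $h^2=c\sigma^2\log(1/\eps)$, the expression~\eqref{eq:BB}
tends to $0$ while the exit probability tends to $1$, so the printed bound fails
there. The discrepancy arises in the proof of \cite[Proposition~3.4]{BB}, where
the number $T/\eps$ of time intervals is cancelled by a factor $\eps$ coming
from the scaling rule of \cite[Remark~2.3]{BB}. Both parts of
Proposition~\ref{prop:prefactor} hold for the SDE and all $H\in(0,1)$, with the
same proofs, so the same comments apply to \cite[Theorem~3.6]{BB}.

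\end{document}
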